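\documentclass[twoside,11pt]{amsart}

\usepackage{amssymb, enumerate, times, hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\ZZ{{\mathbb Z}}
\def\kk{{\mathbb K}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Symbolic powers of matroids are locally glicci]{A short proof that slightly mixed symbolic powers of matroids are locally glicci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J\subseteq \kk[x_1,\ldots,x_n]$ be the Stanley--Reisner or the cover ideal of a matroid. Mantero and Nguyen proved that $J^{(\ell)}:N$ is Cohen--Macaulay for every squarefree monomial $N$, and locally glicci if $\kk$ is infinite. We give a short proof, valid for every field and every monomial $N$. It rests on the fact that, locally, the glicci property survives depolarization, which we deduce from prime avoidance and Nakayama's lemma.
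\end{abstract}

\maketitle

\section{Introduction}

An ideal is {\em glicci} if a finite chain of Gorenstein links joins it to a complete intersection. Glicci ideals in a polynomial ring are Cohen--Macaulay, and much of the work on Gorenstein liaison is driven by the question, raised in \cite{KMMNP}, of whether the converse holds. Let $R=\kk[x_1,\ldots,x_n]$ and $\m=(x_1,\ldots,x_n)$, and call an ideal {\em locally glicci} if it becomes glicci in $R_\m$. The following results on monomial ideals form the background of this paper.
\begin{enumerate}
\item (Huneke--Ulrich \cite{HU07}, building on Migliore--Nagel \cite{MN02}) Over an infinite field, $\m$-primary monomial ideals are locally glicci.
\item (Nagel--R\"omer \cite{NR08}) Stanley--Reisner ideals of weakly vertex decomposable complexes are glicci.
\item (Lyle--Mantero \cite{LM25}) If $J$ is {\em $C$-matroidal}, that is, the Stanley--Reisner or the cover ideal of a matroid, then the polarization of each symbolic power $J^{(\ell)}$ is glicci.
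\end{enumerate}

The ideals $J^{(\ell)}$ in (3) are Cohen--Macaulay by \cite{MT} and \cite{Var}, and Lyle and Mantero conjectured that they are glicci. Mantero and Nguyen \cite{MN25} settled the local form of this conjecture. They showed that the {\em slightly mixed symbolic powers} $J^{(\ell)}:N$, where $N$ is a squarefree monomial, are Cohen--Macaulay, and that they are locally glicci when $\kk$ is infinite. We give a short proof of both statements, in which neither the hypothesis on $N$ nor the one on $\kk$ is needed.

\begin{Theorem}[Theorem~\ref{Main}]\label{Intro-Main}
Let $\kk$ be any field, $J\subseteq R$ a $C$-matroidal ideal, $\ell\in\ZZ_+$, and $N$ any monomial. Unless it is the unit ideal, $J^{(\ell)}:N$ is Cohen--Macaulay and locally glicci.
\end{Theorem}

The natural tool here is the basic double link, which passes from $I+yK$ to $K$. It requires $I$ to be generically Gorenstein, and the ideals $I$ that arise from symbolic powers rarely are. The same hypothesis limits the depolarization theorem of Faridi, Klein, Rajchgot and Seceleanu \cite{FKRS}. In \cite{MN25}, the ideal $I$ is replaced at each step by a lift built from a matrix of general elements of $K$. Most of that paper is spent proving that the lift is Cohen--Macaulay and radical, by means of a lifted free resolution, the Buchsbaum--Eisenbud criterion, a determinantal test for Serre's conditions, and a description of the minimal primes.

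A second route is provided by a recent preprint of Somasundaram \cite{Som26}, according to which every Cohen--Macaulay monomial ideal over an infinite field is glicci, even by homogeneous links. That result is far more general. It is obtained from $N$-type resolutions over complete intersections, an extension of Rao's theorem, and the filtrations of maximal Cohen--Macaulay modules studied in \cite{CDH05}.

Our proof uses no lifts and no resolutions. We perform all basic double links on squarefree monomial ideals, where the generically Gorenstein hypothesis is automatic, and then specialize the finished chain by the following result.

\begin{Theorem}[Theorem~\ref{Specialize}]\label{Intro-Spec}
Let $(S,\n)$ be a regular local ring and $Q$ a glicci ideal of $S[T_1,\ldots,T_r]_{(\n,T_1,\ldots,T_r)}$. If setting $T_1=\cdots=T_r=0$ preserves the height of $Q$, then the resulting ideal of $S$ is glicci.
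\end{Theorem}

For $r=1$ the idea is as follows. The substitution $T=0$ may lower the heights of the linking ideals, and so destroy the chain. If we substitute instead a suitable element of $\n\cdot Q|_{T=0}$, then no height drops, and by Nakayama's lemma the image of $Q$ is the same as before.

Several ingredients come from earlier work. Lemmas~\ref{Double-Link} and~\ref{Link-Mod-z} are standard, and we include their proofs for completeness. Moving chains of links along deformations is a familiar technique in complete intersection linkage \cite{HU87}, and perturbing variables by non-homogeneous elements of an ideal is a device used in \cite{HU07} and \cite{MN25}. Our squarefree step, Proposition~\ref{Squarefree}, extends (3) to colon ideals. We prove it directly, following the pattern of (2) and the induction on colon ideals in \cite{MN25}. None of the results on monomial ideals quoted above is used in the proof, not even those of \cite{MT} and \cite{Var}. As in \cite{MN25}, the links we obtain need not be homogeneous.

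Section~\ref{Sec-2} collects the facts we need on matroids and links. Theorem~\ref{Intro-Spec} is proved in Section~\ref{Sec-3}, and Theorem~\ref{Intro-Main} in Section~\ref{Sec-4}.

\section{Preliminaries}\label{Sec-2}

From now on $\kk$ is an arbitrary field. For $F\subseteq[n]$ and an integer vector $a$, we put
$$
\p_F=(x_i : i\in F)\subseteq R\qquad\text{and}\qquad a(F)=\sum_{i\in F}a_i.
$$

Our reference for matroids is \cite{Oxley}. Let $\M$ be a matroid on a finite set $E$. Its bases all have the same size, the {\em rank} of $\M$, and a {\em loop} is an element that lies in no basis. If $e\in E$ is not a loop, we have two elementary facts.
\begin{enumerate}
\item[(M1)] The sets $B-e$, where $B$ is a basis containing $e$, are the bases of a matroid $\M/e$ on $E-e$.
\item[(M2)] For each basis $B$ with $e\notin B$, there is $f\in B$ such that $(B-f)\cup e$ is a basis. (Extend the independent set $\{e\}$ to a basis using elements of $B$.)
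\end{enumerate}

\begin{Definition}
The {\em cover ideal} of a matroid $\M$ on $[n]$ is $J=\bigcap_B\p_B$, where $B$ runs over the bases of $\M$. Its {\em symbolic powers} are $J^{(\ell)}=\bigcap_B\p_B^{\ell}$.
\end{Definition}

The Stanley--Reisner ideal of a matroid is the cover ideal of the dual matroid, so every $C$-matroidal ideal is a cover ideal. For a monomial $x^w$ we have
\begin{equation}\label{Colon}
J^{(\ell)}:x^w=\bigcap_B\p_B^{\max\{0,\,\ell-w(B)\}}
=\bigl(x^{a-w}\;:\;a\geq w,\ a(B)\geq \ell\text{ for all bases }B\bigr).
\end{equation}
This ideal is proper exactly when $w(B)<\ell$ for some basis $B$, and then its height is the rank of $\M$.

For the rest of this section and in the next, $(S,\n)$ is a regular local ring.

\begin{Definition}
Proper unmixed ideals $I,I'\subseteq S$ of height $c$ are {\em $G$-linked} by a Gorenstein ideal $H\subseteq I\cap I'$ of height $c$ if $H:I=I'$ and $H:I'=I$. An ideal is {\em glicci} if a finite, possibly empty, chain of $G$-links joins it to a complete intersection. The zero ideal counts as a complete intersection.
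\end{Definition}

We use the basic theorem of Peskine and Szpiro \cite[Prop.~1.3]{PS74} freely: if $H\subsetneq I$ have the same height, $H$ is Gorenstein and $I$ is Cohen--Macaulay, then $H:I$ is Cohen--Macaulay and is $G$-linked to $I$ by $H$. In particular, {\em glicci ideals are Cohen--Macaulay}.

The basic double link \cite[Prop.~5.10]{KMMNP} will be needed only over a radical ideal.

\begin{Lemma}\label{Double-Link}
Let $I\subseteq K$ be Cohen--Macaulay ideals of $S$ of heights $c-1$ and $c$. If $I$ is radical and $y\in\n$ is regular on $S/I$, then $I+yK$ is $G$-linked to $K$ in two steps.
\end{Lemma}

\begin{proof}
Put $A=S/I$ and $\fa=K/I$. The exact sequence
$$
0\to A/\fa\xrightarrow{\;y\;} A/y\fa\to A/yA\to 0
$$
shows that $I+yK$ is Cohen--Macaulay of height $c$. As $A$ is reduced and Cohen--Macaulay, its canonical module is isomorphic to an ideal $\omega$, and every proper ideal isomorphic to $\omega$ has height one and a Gorenstein quotient \cite[Prop.~3.3.18]{BH}. After multiplying $\omega$ by a regular element of $\n\fa$, we may assume $\omega\subsetneq\fa$. The preimages of $\omega$ and $y\omega$ in $S$ are then Gorenstein ideals of height $c$. Since $\omega:_A\fa=y\omega:_Ay\fa$, they link $K$ and $I+yK$, respectively, to the same ideal.
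\end{proof}

\section{Specializing Gorenstein Links}\label{Sec-3}

We begin with the well-known fact that a link of Cohen--Macaulay ideals persists modulo a regular element.

\begin{Lemma}\label{Link-Mod-z}
Let $I,I'\subseteq S$ be Cohen--Macaulay ideals that are $G$-linked by $H$, and let $z\in\n-\n^2$ be regular on $S/H$. Then the images of $I$ and $I'$ in $S/(z)$ have the same height as $I$, and are $G$-linked by the image of $H$.
\end{Lemma}

\begin{proof}
The module $M=S/I$ is maximal Cohen--Macaulay over the Gorenstein ring $A=S/H$. Hence $z$ is regular on $M$, and $\Ext^1_A(M,A)=0$ by \cite[Thm.~3.3.10]{BH}. The map $\Hom_A(M,A)\to\Hom_A(M,A/zA)$ is therefore onto, which says that
$$
(H,z):I=(H:I)+(z)=(I',z).
$$
The same holds with $I$ and $I'$ interchanged. Finally, $z$ is regular modulo each of $I$, $I'$ and $H$, so their images keep their height and remain Cohen--Macaulay, and the image of $H$ remains Gorenstein.
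\end{proof}

In the next theorem nothing is assumed about the behavior of the variables modulo the linking ideals.

\begin{Theorem}\label{Specialize}
Let $S'=S[T_1,\ldots,T_r]_{(\n,T_1,\ldots,T_r)}$, and let $\pi\colon S'\to S$ be the $S$-algebra map with $\pi(T_i)=0$ for all $i$. If $Q\subseteq S'$ is glicci and $\h\pi(Q)=\h Q$, then $\pi(Q)$ is glicci.
\end{Theorem}

\begin{proof}
Put $L=\pi(Q)$ and $c=\h Q$. By Krull's principal ideal theorem, setting one variable equal to zero cannot raise the height of an ideal. So the height stays equal to $c$ as the variables are removed one at a time, and we may assume that there is a single variable $T$.

Fix a chain of $G$-links from $Q$ to a complete intersection, and let $\mathcal P$ be the set of all associated primes of the linking ideals. This is a finite set of primes of height $c$. None of them contains both $T$ and $\n L$, for it would then contain $(L,T)S'$, which has height $c+1$. By prime avoidance, there is $g\in\n L$ such that
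\begin{center}
no prime in $\mathcal P$ contains both $T$ and $g$.
\end{center}
Each $\p\in\mathcal P$ contains at most one of the elements $T-g^k$ with $k\geq1$. Indeed, if it contained $T-g^i$ and $T-g^j$ with $i<j$, then it would contain $g^i(1-g^{j-i})$, hence $g$, and hence $T$. We can therefore choose $k\geq 1$ such that $z=T-g^k$ lies in no prime of $\mathcal P$.

Let $\rho\colon S'\to S$ be the $S$-algebra map with $\rho(T)=g^k$. It is onto with kernel $(z)$. By Lemma~\ref{Link-Mod-z}, it carries our chain to a chain of $G$-links in $S$. The last ideal of the new chain has height $c$ and is generated by $c$ elements, so $\rho(Q)$ is glicci.

The maps $\rho$ and $\pi$ agree modulo $\n L$, so $\rho(Q)+\n L=\pi(Q)+\n L=L$. By Nakayama's lemma, $\rho(Q)=L$.
\end{proof}

The remainder of this section is not needed for the main theorem. A monomial ideal has the same height as its polarization, and is recovered from it by setting the variables $T_{i,j}=x_{i,j}-x_{i,1}$, $j\geq2$, equal to zero. Theorem~\ref{Specialize} thus gives the following.

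\begin{Corollary}
A monomial ideal is locally glicci whenever its polarization is.
\end{Corollary}

\begin{Example}
The polarization of $\m^2\subseteq\kk[x,y,z]$ is
$$
Q=(x_1x_2,\;x_1y_1,\;y_1y_2)+z_1(x_1,\;y_1,\;z_2).
$$
It can be linked by the height three Gorenstein ideal
$$
H=(x_1x_2,\;x_1y_1,\;y_1y_2)+z_1z_2(x_2,\;y_2).
$$
Erasing the subscripts sends $H$ into $(x,y)$, so the link is lost. Now send $x_2\mapsto x+z^3$ and $y_2\mapsto y+z^3$ instead, and erase the other subscripts. Then $Q$ still maps onto $\m^2$, while $H$ maps onto
$$
\bigl(x(x+z^3),\;xy,\;y(y+z^3),\;z^2(x+z^3),\;z^2(y+z^3)\bigr),
$$
which has height three.
\end{Example}

\section{Slightly Mixed Symbolic Powers and their Polarizations}\label{Sec-4}

Fix $d\in\ZZ_+$, and let $P$ be the localization of $\kk[x_{i,j}: i\in[n],\,j\in[d]]$ at the ideal generated by the variables. We polarize the generators in \eqref{Colon}, numbering the copies of $x_i$ from $w_i+1$ on.

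\begin{Definition}
Let $\M$ be a matroid on $E\subseteq[n]$, let $w\in\{0,\ldots,d\}^E$, and let $\ell\leq d$ be an integer. A vector $a\in\ZZ^E$ is {\em admissible} for $(\M,w,\ell)$ if $w_i\leq a_i\leq d$ for all $i\in E$ and $a(B)\geq\ell$ for all bases $B$. We set
$$
Q(\M,w,\ell)=\Bigl(\;\prod_{i\in E}\ \prod_{w_i<j\leq a_i}x_{i,j}\;:\;a\text{ is admissible}\Bigr)\subseteq P.
$$
\end{Definition}

This ideal is generated by squarefree monomials, so it is radical. It is proper exactly when $w$ is not admissible, that is, when $w(B)<\ell$ for some basis $B$.

\begin{Proposition}\label{Squarefree}
Let $\M$ have rank $c$. If $Q=Q(\M,w,\ell)$ is proper, then it is glicci of height $c$.
\end{Proposition}

\begin{proof}
We use induction on $\sum_{i\in E}(d+1-w_i)$. If $c=0$, then $\emptyset$ is the only basis and $\ell>0$, so $Q=0$. This covers the case $E=\emptyset$.

Let $c\geq1$, and among the elements that are not loops choose $e$ with $w_e$ minimal. Some basis $B$ satisfies $w_e\leq w(B)<\ell\leq d$. Writing $\varepsilon$ for the unit vector at $e$, we may thus define
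$$
y=x_{e,w_e+1},\qquad I=Q(\M/e,\;w|_{E-e},\;\ell-w_e),\qquad K=Q(\M,\;w+\varepsilon,\;\ell).
$$
We claim that
\begin{equation}\label{Split}
Q=I+yK\qquad\text{and}\qquad I\subseteq K.
\end{equation}
The vectors with $a_e>w_e$ that are admissible for $Q$ are precisely the vectors admissible for $K$, and they contribute $yK$ to $Q$. Now let $w_i\leq a_i\leq d$ for all $i$, with $a_e=w_e$. If $B$ is a basis with $e\notin B$ and $f$ is as in (M2), then $a_f\geq w_f\geq w_e=a_e$, so
$$
a(B)\geq a\bigl((B-f)\cup e\bigr).
$$
Hence it suffices to test $a(B)\geq \ell$ on the bases containing $e$. By (M1), $a$ is admissible for $Q$ if and only if $a|_{E-e}$ is admissible for $I$, so the admissible vectors with $a_e=w_e$ contribute $I$. For each of them, $a+\varepsilon$ is admissible for $K$ and gives the same monomial there. This proves \eqref{Split}.

The ideal $I\subseteq Q$ is proper, so by induction it is glicci of height $c-1$, and in particular Cohen--Macaulay. It is radical, and $y$ is regular on $P/I$ because $y$ occurs in none of its monomial generators.

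If $K$ is proper, then it is glicci of height $c$ by induction, and so is $Q$ by Lemma~\ref{Double-Link}. If $K=P$, then $Q=I+(y)$. In this case the image of $I$ in $P/(y)$ has height $c-1$, so it is glicci by Theorem~\ref{Specialize}, applied to the single variable $y$. Taking preimages in $P$ of a chain of links for this image gives a chain of $G$-links of height $c$ from $Q$ to a complete intersection.
\end{proof}

It remains to depolarize.

\begin{Theorem}\label{Main}
Let $\kk$ be any field, $J\subseteq R=\kk[x_1,\ldots,x_n]$ a $C$-matroidal ideal, $\ell\in\ZZ_+$, and $N$ a monomial such that $J^{(\ell)}:N\neq R$. Then $J^{(\ell)}:N$ is Cohen--Macaulay, and it is glicci in $R_\m$. In particular, $J^{(\ell)}$ is glicci in $R_\m$.
\end{Theorem}

\begin{proof}
Write $J$ as the cover ideal of a matroid $\M$ of rank $c$ on $[n]$, and write $N=x^w$. Take $d=\max\{\ell,w_1,\ldots,w_n\}$ and $Q=Q(\M,w,\ell)$. Since $w(B)<\ell$ for some basis $B$, the ideal $Q$ is proper. By Proposition~\ref{Squarefree}, it is glicci of height $c$.

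Identify $x_i$ with $x_{i,1}$, and put $T_{i,j}=x_{i,j}-x_{i,1}$ for $j\geq2$. Then $P$ is the ring $S'$ of Theorem~\ref{Specialize} for $S=R_\m$ and the variables $T_{i,j}$, and $\pi(x_{i,j})=x_i$. Thus $\pi(Q)$ is generated by those monomials $x^{a-w}$ in \eqref{Colon} for which all $a_i\leq d$. The other generators in \eqref{Colon} are redundant, since replacing each $a_i$ by $\min\{a_i,d\}$ preserves the conditions $a\geq w$ and $a(B)\geq\ell$. Therefore
$$
\pi(Q)=(J^{(\ell)}:N)R_\m.
$$
This ideal has height $c$, so it is glicci by Theorem~\ref{Specialize}. It follows that the graded ring $R/(J^{(\ell)}:N)$ is Cohen--Macaulay at its homogeneous maximal ideal, and hence Cohen--Macaulay.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem{CDH05} M.~Casanellas, E.~Drozd, and R.~Hartshorne, Gorenstein liaison and ACM sheaves, \emph{J. Reine Angew. Math.} 584 (2005), 149--171.

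\bibitem{FKRS} S.~Faridi, P.~Klein, J.~Rajchgot, and A.~Seceleanu, Polarization and Gorenstein liaison, arXiv:2406.19985.

\bibitem{HU87} C.~Huneke and B.~Ulrich, The structure of linkage, \emph{Ann. of Math.} 126 (1987), 277--334.

\bibitem{HU07} C.~Huneke and B.~Ulrich, Liaison of monomial ideals, \emph{Bull. Lond. Math. Soc.} 39 (2007), 384--392.

\bibitem{KMMNP} J.~Kleppe, J.~Migliore, R.~Mir\'o-Roig, U.~Nagel, and C.~Peterson, Gorenstein liaison, complete intersection liaison invariants and unobstructedness, \emph{Mem. Amer. Math. Soc.} 154 (2001), no.~732.

\bibitem{LM25} J.~Lyle and P.~Mantero, Ordinary and symbolic powers of matroids via polarization, arXiv:2505.17398.

\bibitem{MN25} P.~Mantero and V.~Nguyen, Slightly mixed symbolic powers of matroids are locally glicci, arXiv:2510.19018.

\bibitem{MN02} J.~Migliore and U.~Nagel, Monomial ideals and the Gorenstein liaison class of a complete intersection, \emph{Compositio Math.} 133 (2002), 25--36.

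\bibitem{MT} N.~C.~Minh and N.~V.~Trung, Cohen--Macaulayness of monomial ideals and symbolic powers of Stanley--Reisner ideals, \emph{Adv. Math.} 226 (2011), 1285--1306.

\bibitem{NR08} U.~Nagel and T.~R\"omer, Glicci simplicial complexes, \emph{J. Pure Appl. Algebra} 212 (2008), 2250--2258.

\bibitem{Oxley} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{PS74} C.~Peskine and L.~Szpiro, Liaison des vari\'et\'es alg\'ebriques.~I, \emph{Invent. Math.} 26 (1974), 271--302.

\bibitem{Som26} S.~Somasundaram, Gorenstein linkage of ideals and doubly layered filtrations of MCM modules, arXiv:2611.21901.

\bibitem{Var} M.~Varbaro, Symbolic powers and matroids, \emph{Proc. Amer. Math. Soc.} 139 (2011), 2357--2366.

\end{thebibliography}

\end{document}
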